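\documentclass[11pt,fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[left=3cm, right=3cm, bottom=2.5cm, top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\AN}{\mathcal{AN}}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\dom}{\mathfrak d}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\katetov}{Kat\v{e}tov}
\newcommand{\seqn}[1]{\langle#1\colon n\in\omega\rangle}
\newcommand{\seqk}[1]{\langle#1\colon k\in\omega\rangle}
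\DeclareMathOperator{\exh}{Exh}
\DeclareMathOperator{\supp}{supp}

\title[Filters without the Nikodym property]{A short proof of the characterization of filters without the Nikodym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free filter $F$ on $\omega$ determines a space $N_F=\omega\cup\{p_F\}$ with one non-isolated point. \.Zuchowski proved that $N_F$ carries a sequence of finitely supported signed measures tending to $\infty$ in norm and to $0$ on every clopen set if and only if the ideal dual to $F$ is contained in $\exh(\varphi)$ for a density (equivalently, non-pathological lower semicontinuous) submeasure $\varphi$ with $\varphi(\omega)=\infty$. We prove this theorem in under a page, directly from the definitions. The point is that, along a subsequence, restriction to one fixed subset of $\omega$ makes the measures non-negative and disjointly supported, up to a vanishing error. We also give a short proof of the known description of the cofinal structure of these ideals in the \katetov\ order.
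\end{abstract}

\maketitle

\section{Introduction}

A Boolean algebra has the \textit{Nikodym property} if a sequence of bounded finitely additive measures on it is bounded in norm as soon as it is bounded at each element. All $\sigma$-complete algebras have this property, see \cite[Section I.3]{DU}. The basic obstruction is a non-trivial convergent sequence $x_n\to x$ in the Stone space, which produces the measures $n(\delta_{x_n}-\delta_x)$. \.Zuchowski \cite{Zuc} studied the analogous obstructions given by convergence along a filter, using the following notions.

\begin{definition}
For a free filter $F$ on $\omega$, let $N_F$ be the space obtained from the discrete space $\omega$ by adding a point $p_F$ whose neighborhoods are the sets $A\cup\{p_F\}$, $A\in F$. An \textit{AN-sequence} on $N_F$ is a sequence $\seqn{\mu_n}$ of finitely supported signed measures with $\|\mu_n\|\to\infty$ and $\mu_n(C)\to0$ for each clopen $C\sub N_F$. The filter $F$ has the \textit{Nikodym property} if no such sequence exists. The ideals dual to filters lacking this property form the class $\AN$.
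\end{definition}

The main result of \cite{Zuc} describes these filters by submeasures (the terminology is recalled in Section \ref{sec_prelim}). Our purpose is to simplify its proof.

\begin{restatable*}[\.Zuchowski]{theorem}{maintheorem}\label{thm_main}
For every free filter $F$ on $\omega$ the following conditions are equivalent:
\begin{enumerate}[(1)]
\item $N_F$ carries an AN-sequence, that is, $F$ lacks the Nikodym property;
\item $F^*\sub\exh(\varphi)$ for some density submeasure $\varphi$ with $\varphi(\omega)=\infty$;
\item $F^*\sub\exh(\varphi)$ for some non-pathological lsc submeasure $\varphi$ with $\varphi(\omega)=\infty$.
\end{enumerate}
\end{restatable*}

This is \cite[Theorem 4.3]{Zuc}. It was modeled on the characterization of the bounded Josefson--Nissenzweig property of $N_F$ due to Marciszewski and Sobota \cite[Theorems B and C]{MS}.

The difficulty lies in $(1)\Rightarrow(2)$, where signed measures must be turned into non-negative ones. In \cite[Propositions 3.2 and 3.3]{Zuc} this takes three stages. A sliding hump makes the supports disjoint on $\omega$. The atoms at $p_F$ are then canceled by combining the measures in pairs, with separate constructions for bounded and unbounded atoms. Lastly, an argument by contradiction shows that the variations tend to $0$ on each $A\in F^*$. Schur's theorem \cite{Sch} could be quoted for the last stage, but it is itself a result of the sliding hump type. The later characterization by non-negative measures for Boolean algebras generated by ideals, due to Sobota and \.Zuchowski \cite{SZ}, also passes through disjointly supported anti-Nikodym sequences.

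We keep the recursion from the first stage and omit the other two stages. The recursion places almost all the mass that the $k$-th measure has on $\omega$ in an interval $B_k$. Let $P$ collect, for every $k$, the points of $B_k$ at which the $k$-th measure is positive. Up to an error of $2^{-k}$, the positive part of that measure then gives $A\sub\omega$ the same value as the \textit{signed} measure gives $A\cap P$. If $A\in F^*$, then $A\cap P$ is clopen, so these values tend to $0$ by hypothesis. No intermediate AN-sequence is built, and hence the atoms at $p_F$ need not be canceled. For $(3)\Rightarrow(1)$ we follow the idea of \cite{Zuc}, but drop the recursion used there.

The sliding hump and the gluing of pieces of constant sign are classical devices (see \cite{Sch,BF}), and both appear in \cite{Zuc}. The saving comes from gluing once, before the set $A$ is given.

As a supplement, we shorten the proofs of the results of \cite[Section 5.1]{Zuc} on the \katetov\ order $\leq_K$.

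\begin{restatable*}[\.Zuchowski]{theorem}{katetovtheorem}\label{thm_katetov}
The order $(\AN,\leq_K)$ has no maximal element, and it has a cofinal subfamily of size $\dom$ whose members are density ideals.
\end{restatable*}

Section \ref{sec_prelim} fixes the notation. Theorem \ref{thm_main} is proved in Section \ref{sec_main} and Theorem \ref{thm_katetov} in Section \ref{sec_katetov}. Section \ref{sec_final} records some by-products. None of the proofs relies on a result from the literature.

\section{Preliminaries}\label{sec_prelim}

Intervals are taken in $\omega$, and $\omega_+=\omega\sm\{0\}$. Filters and ideals on $\omega$ are proper; filters contain all cofinite sets and ideals all finite sets. The ideal dual to a filter $F$ is $F^*=\{\omega\sm A\colon A\in F\}$. A set $A\sub\omega$ is always open in $N_F$, and it is closed exactly when $A\in F^*$. So the clopen subsets of $N_F$ are the sets $A$ and $N_F\sm A$ with $A\in F^*$.

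A \textit{finitely supported measure} $\mu$ is a real linear combination of point masses $\delta_x$. Its variation is $|\mu|(A)=\sum_{x\in A}|\mu(\{x\})|$, and $\|\mu\|$ is the variation of the whole space. We write $(\mu\restriction B)(A)=\mu(A\cap B)$. A \textit{non-negative measure on $\omega$} is a function $A\mapsto\sum_{i\in A}w_i$ with all $w_i\in[0,\infty)$; its total mass may be infinite.

A \textit{submeasure} is a monotone subadditive function $\varphi\colon\PP(\omega)\to[0,\infty]$ that vanishes at $\emptyset$ and is finite on finite sets. It is called
\begin{itemize}
\item \textit{lower semicontinuous (lsc)} if $\varphi(A)=\sup_n\varphi(A\cap[0,n])$ for all $A\sub\omega$;
\item \textit{non-pathological} if it is the pointwise supremum of the non-negative measures $\nu\leq\varphi$;
\item a \textit{density submeasure} if $\varphi=\sup_k\nu_k$ for a sequence of non-negative measures $\nu_k$ on $\omega$ with finite, pairwise disjoint supports.
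\end{itemize}
For an lsc submeasure $\varphi$ we put
\[\exh(\varphi)=\big\{A\sub\omega\colon\varphi(A\sm[0,n])\to0\big\}.\]
An ideal of this form is a \textit{density ideal} if $\varphi$ is a density submeasure. If $\lambda$ is a non-negative measure with $\lambda(\omega)=\infty$, then $\exh(\lambda)=\{A\colon\lambda(A)<\infty\}$ is called a \textit{summable ideal}.

\section{Anti-Nikodym sequences and submeasures on $\omega$}\label{sec_main}

\maintheorem

\begin{proof}
$(1)\Rightarrow(2)$ Let $\seqn{\mu_n}$ be an AN-sequence. From $\mu_n(\{p_F\})=\mu_n(N_F)-\mu_n(\omega)$ we get
\begin{equation}\label{eq_norm}
\|\mu_n\|\leq2|\mu_n|(\omega)+|\mu_n(N_F)|,
\end{equation}
and $\mu_n(N_F)\to0$, so $|\mu_n|(\omega)\to\infty$. Replacing $\mu_n$ by $-\mu_n$ where necessary, we may assume that the sets $S_n=\{i\in\omega\colon\mu_n(\{i\})>0\}$ satisfy $\mu_n(S_n)\geq\frac12|\mu_n|(\omega)$.

Choose $n_0<n_1<\ldots$ and $0=m_0<m_1<\ldots$ as follows. Given $m_k$, take $n_k$ with $|\mu_{n_k}|([0,m_k))<2^{-k}$; every large index will do, since the points of $\omega$ are clopen. Then take $m_{k+1}$ above all natural numbers in $\supp(\mu_{n_k})$. The intervals $B_k=[m_k,m_{k+1})$ satisfy
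\begin{equation}\label{eq_hump}
|\mu_{n_k}|(\omega\sm B_k)<2^{-k}.
\end{equation}
Put
\[P=\bigcup_{k\in\omega}(S_{n_k}\cap B_k),\qquad\nu_k=\mu_{n_k}\restriction(P\cap B_k),\qquad\varphi=\sup_{k\in\omega}\nu_k.\]
As $P\cap B_k=S_{n_k}\cap B_k$, each $\nu_k$ is non-negative, so $\varphi$ is a density submeasure. By \eqref{eq_hump} we have $\nu_k(\omega)\geq\mu_{n_k}(S_{n_k})-2^{-k}\to\infty$, whence $\varphi(\omega)=\infty$.

If $A\in F^*$, then $A\cap P\in F^*$ is clopen, and \eqref{eq_hump} gives
\[\nu_k(A)=\mu_{n_k}(A\cap P\cap B_k)\leq|\mu_{n_k}(A\cap P)|+2^{-k}\longrightarrow0.\]
Thus $\varphi(A\sm[0,m_k))=\sup_{j\geq k}\nu_j(A)\to0$, that is, $A\in\exh(\varphi)$.

\smallskip
$(2)\Rightarrow(3)$ A density submeasure is a supremum of finitely supported non-negative measures, so it is lsc and non-pathological.

\smallskip
$(3)\Rightarrow(1)$ Fix $n\in\omega$. By subadditivity $\varphi(\omega\sm[0,n])=\infty$, so by lower semicontinuity $\varphi(E_n)>n$ for some finite $E_n\sub\omega\sm[0,n]$. As $\varphi$ is non-pathological, there is a non-negative measure $\nu_n\leq\varphi$ with $\nu_n(E_n)>n$. Let
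\[\mu_n=(\nu_n\restriction E_n)-\nu_n(E_n)\cdot\delta_{p_F}.\]
Then $\|\mu_n\|>2n$ and $\mu_n(N_F)=0$. For every $A\in F^*$ we therefore have
\[|\mu_n(N_F\sm A)|=|\mu_n(A)|=\nu_n(A\cap E_n)\leq\varphi(A\sm[0,n])\longrightarrow0.\]
This covers all clopen sets, so $\seqn{\mu_n}$ is an AN-sequence.
\end{proof}

Two other known characterizations follow at once. Condition (b) below comes from \cite[Theorem 4.1]{Zuc}, where it is a step towards Theorem \ref{thm_main}. Condition (c) is due to Sobota and \.Zuchowski \cite[Theorem 7.1]{SZ}, who extended a theorem of Drewnowski and Pa\'ul \cite{DP} on P-ideals.

\begin{corollary}\label{cor_summable}
For every ideal $\II$ on $\omega$ the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $\II\in\AN$;
\item there are finitely supported non-negative measures $\nu_k$ on $\omega$ such that $\nu_k(\omega)\to\infty$ and $\nu_k(A)\to0$ for all $A\in\II$;
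\item $\II$ is contained in a summable ideal.
\end{enumerate}
In (b) one may also require the supports to be pairwise disjoint.
\end{corollary}

\begin{proof}
(a)$\Rightarrow$(b) Such measures, with disjoint supports, were found in the proof of $(1)\Rightarrow(2)$.

(b)$\Rightarrow$(c) Pass to a subsequence with $\nu_k(\omega)\geq2^k$. Then $\lambda=\sum_k2^{-k}\nu_k$ is finite on all members of $\II$, singletons included, and $\lambda(\omega)=\infty$.

(c)$\Rightarrow$(a) The measure defining the summable ideal witnesses condition (3) of Theorem \ref{thm_main}.
\end{proof}

\section{The class $\AN$ and the \katetov\ order}\label{sec_katetov}

For ideals $\II$ and $\JJ$, the relation $\II\leq_K\JJ$ means that some $h\colon\omega\to\omega$ satisfies $h^{-1}[A]\in\JJ$ for all $A\in\II$. Let $\MM$ be the set of non-decreasing functions $\omega_+\to\omega_+$, and write $f\leq^*g$ if $f(n)\leq g(n)$ for all large $n$. The \textit{dominating number} $\dom$ is the least size of a cofinal subset of $(\MM,\leq^*)$.

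Given $f\in\MM$, divide $\omega$ into consecutive intervals $D_1,D_2,\ldots$ with $|D_n|=n^2f(n)$, and put
\[\rho_n(A)=\frac{|A\cap D_n|}{nf(n)},\qquad\JJ_f=\exh\Big(\sup_n\rho_n\Big)=\{A\sub\omega\colon\rho_n(A)\to0\}.\]
Since $\rho_n(\omega)=n$, the density ideal $\JJ_f$ belongs to $\AN$ by Theorem \ref{thm_main}. Up to a change of parameter, these are the ideals $\Phi(f)$ of \cite[Section 5.1]{Zuc}. Part (a) of the next proposition is a version of the reduction constructed there. In part (b), a single set $Z$ does the work of both cases in the original proof that there are no maximal elements.

\begin{proposition}\label{prop_katetov}
For each $\II\in\AN$ there is $g=g_\II\in\MM$ such that for all $f\in\MM$:
\begin{enumerate}[(a)]
\item if $g\leq^*f$, then $\II\leq_K\JJ_f$;
\item if $\JJ_f\leq_K\II$, then $f(n)<g(n)$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary \ref{cor_summable}, some non-negative measure $\lambda$ with $\lambda(\omega)=\infty$ is finite on $\II$. For $n\in\omega_+$ pick a finite set $E_n\sub\omega\sm[0,n]$, consisting of points of positive measure, with $\lambda(E_n)\geq n$. Take $g\in\MM$ so large that for every $n\in\omega_+$
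\[\lambda\big([0,g(n))\big)\geq n^4\qquad\text{and}\qquad g(n)\lambda(\{i\})\geq1\ \text{ for all }i\in E_n.\]

(a) Suppose that $f(n)\geq g(n)$. The integers $c_i=\lceil nf(n)\lambda(\{i\})\rceil$, $i\in E_n$, add up to at least $|D_n|$. Hence we can define $h$ on $D_n$, with values in $E_n$, so that each value $i$ is taken at most $c_i$ times. Since $c_i\leq2nf(n)\lambda(\{i\})$, for every $A\sub\omega$ we get
\[\rho_n\big(h^{-1}[A]\big)\leq2\lambda(A\cap E_n)\leq2\lambda(A\sm[0,n]).\]
Let $h=0$ on the finitely many remaining intervals $D_n$. For $A\in\II$ the right-hand side tends to $0$, so $h^{-1}[A]\in\JJ_f$.

(b) Let $h$ witness $\JJ_f\leq_K\II$. The measure $\eta(A)=\lambda(h^{-1}[A])$ is then finite on $\JJ_f$. Cut each $D_k$ into $k^2$ pieces of size $f(k)$, let $Y_k$ be a piece of largest $\eta$-measure, and put
\[Z=\bigcup_{k\in\omega_+}\Big(Y_k\cup\big(D_k\cap\{h(i)\colon i<f(k)\}\big)\Big).\]
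As $\rho_k(Z)\leq2/k$, we have $Z\in\JJ_f$. Thus $C=\eta(Z)$ is finite, and $\eta(D_k)\leq k^2\eta(Y_k)\leq k^2C$. Since $f$ is non-decreasing, $h$ maps $[0,f(n))$ into $Z\cup D_1\cup\ldots\cup D_n$. So for all large $n$
\[\lambda\big([0,f(n))\big)\leq C(1+n^3)<n^4\leq\lambda\big([0,g(n))\big),\]
and therefore $f(n)<g(n)$.
\end{proof}

\katetovtheorem

\begin{proof}
For $\II\in\AN$ and $f=g_\II$, Proposition \ref{prop_katetov} gives $\II\leq_K\JJ_f$ and $\JJ_f\nleq_K\II$, so $\II$ is not maximal. By part (a), the ideals $\JJ_f$, with $f$ ranging over a cofinal subset of $\MM$ of size $\dom$, form a cofinal family $\FF\sub\AN$ with $|\FF|\leq\dom$. By part (b), the set $\{g_\II\colon\II\in\FF\}$ is then cofinal in $\MM$, so $|\FF|=\dom$.
\end{proof}

\section{Final remarks}\label{sec_final}

\subsection{Infinite supports}
The proof of $(1)\Rightarrow(2)$ uses the finiteness of the supports only to choose $m_{k+1}$. For $\sigma$-additive measures of finite variation, \eqref{eq_hump} still holds once $m_{k+1}$ is large enough. Allowing such measures in the definition of an AN-sequence therefore leaves the class $\AN$ unchanged.

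\subsection{The bounded Josefson--Nissenzweig property}
Suppose that $\|\mu_n\|=1$ for all $n$, in place of $\|\mu_n\|\to\infty$. Then \eqref{eq_norm} gives $\liminf_n|\mu_n|(\omega)\geq1/2$, and the same construction gives $\liminf_k\nu_k(\omega)\geq1/4$. We obtain a density submeasure $\varphi$ with $F^*\sub\exh(\varphi)$ and $\omega\notin\exh(\varphi)$. This proves the implication $(1)\Rightarrow(2)$ of \cite[Theorem C]{MS} as well.

\subsection{Tukey reductions}
By Proposition \ref{prop_katetov}, bounded sets have bounded preimages under both maps $\II\mapsto g_\II$ and $f\mapsto\JJ_f$. Hence $(\AN,\leq_K)$ is Tukey equivalent to $(\MM,\leq^*)$, and so to $(\omega^\omega,\leq^*)$. This equivalence was left open in \cite[Section 9.2]{Zuc} and was established by Sobota and \.Zuchowski \cite[Section 7]{SZ}.

\end{document}
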